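\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{nicefrac}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\half}{\nicefrac{1}{2}}
\newcommand{\prob}{\mathsf{Pr}}
\newcommand{\Ast}{\mathsf{Ast}}
\newcommand{\M}{\mathsf{M}}

\title{De Finettian Probabilities for Compounds of Conditionals\\[6pt]
\large Uniqueness and Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent De Finetti's trivalent truth conditions explain why the assertability of a simple conditional is a conditional probability. This paper determines how that explanation can be extended to conjunctions, disjunctions and negations of conditionals. Call a theory of assertability \emph{grounded} if it evaluates a compound from the joint probabilities that its components are true, false or void. We show that exactly one grounded theory agrees with credence on factual sentences, respects both rows of de Finetti's table, and allows reasoning by factual cases. It is the theory of van Fraassen and McGee, whose disputed independence principle is thereby derived. We then classify all grounded probability assignments for conditionals that obey the preferential laws shared by the logics of Adams, Stalnaker and Lewis. They are exactly those obtained by labelling a random tree with independently drawn worlds. Finally, we show that no semantics with finitely many truth values can support both Adams' Thesis and a weak principle for conjunction.
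\end{abstract}

\section{Introduction}

How assertable is the indicative conditional ``if $A$, then $B$'' (in symbols, $A\to B$)? For a conditional that stands alone there is a standard answer, known as Adams' Thesis: its degree of assertability is the conditional probability $\prob(B|A)$ \citep{adams}. There is no such standard answer for a sentence like the following:
\begin{quote}
(1)\quad If Ann takes the train she will be on time, and if she doesn't she will be late.
\end{quote}

A first strategy starts from the three-valued table of \citet{definetti}, shown in Figure~\ref{fig:df}. A conditional is like a bet, which is settled by the consequent if the antecedent is true and is void otherwise. \citet{ers19} study the logics based on this table. Following \citet{mcdermott} and others, they derive assertability from truth conditions by the rule
\begin{equation}\tag{A}\label{eq:A}
\Ast(X)=\prob(X\text{ is true}\mid X\text{ is not void}).
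\end{equation}
This yields Adams' Thesis. However, they note with \citet{bradley02} that under Strong Kleene conjunction (1) is never true, so that \eqref{eq:A} gives it the value $0$. They suggest that compounds may need a recursive account, and leave its construction open. Later work keeps \eqref{eq:A} and adopts the quasi-conjunction of \citet{cooper} \citep[see][]{ers22,es}. Then (1) can have assertability close to $1$ while one of its conjuncts has assertability close to $0$.

\begin{figure}[t]
\[
\begin{array}{c|cc}
A\to B & B=1 & B=0\\ \hline
A=1 & 1 & 0\\
A=0 & \half & \half
\end{array}
\]
\caption{De Finetti's table. The value $\half$ is read as ``void''.}\label{fig:df}
\end{figure}

A second strategy makes $A\to B$ true when $B$ holds at the closest $A$-worlds \citep{stalnaker,lewis73}. Compounds then have classical truth values and classical probabilities. But those probabilities depend on a distribution over closeness orderings, and the semantics does not say how to obtain one from an agent's opinions about the facts.

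A third strategy constructs probabilities for compounds directly \citep{vf,mcgee89,sj,gn,kaufmann,gs14,fgh}. On Boolean compounds of simple conditionals these constructions lead to the same numbers, which we denote by $\M$. Each builds in some form of independence between a conditional and the facts that make it void. Independence is also what their critics reject \citep{lance,bradley12}. It is therefore natural to ask what the alternatives to $\M$ are.

This paper answers the question for theories that share the aim of the trivalent approach, namely to get assertability from truth conditions and factual credences alone. We call such theories \emph{grounded}. There are two main results.

The first is a \emph{uniqueness theorem} (Theorem~\ref{thm:unique}). We isolate four principles that rule \eqref{eq:A} already satisfies, and add a fifth, which says that a claim can be assessed by going through factual cases. Exactly one theory satisfies all five, and it is $\M$. We do not assume independence, continuity, Adams' Thesis, or a logic for compounds. All of these follow.

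The second is a \emph{representation theorem} (Theorem~\ref{thm:rep}). We set de Finetti's rules for settling bets aside, and consider all grounded probability assignments that validate the common core of the standard conditional logics. These are exactly the assignments obtained by choosing a tree at random and labelling it with independently drawn worlds. The material conditional, the strict conditional and $\M$ correspond to three particular trees. Among the assignments that respect de Finetti's first row, only $\M$ lets negation commute with the conditional. To our knowledge both theorems are new.

We proceed as follows. Section~\ref{S:grounded} introduces grounded theories and recalls $\M$. Section~\ref{S:unique} proves the uniqueness theorem and shows that none of its hypotheses can be dropped. Section~\ref{S:rep} proves the representation theorem. Section~\ref{S:values} shows that the compounds themselves cannot be handled with finitely many truth values. Section~\ref{S:limits} compares these results with earlier work and states their limits.

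\section{Grounded Assertability}\label{S:grounded}

\subsection{Compounds and theories}

Let $\mathcal L$ be a classical propositional language with denumerably many atoms, the constants $\top,\bot$ and the connectives $\neg,\wedge$. The connectives $\vee,\supset,\equiv$ have their usual definitions. Sentences of $\mathcal L$ are called \emph{factual}, and $A,B,C,D,E,H$ range over them. A \emph{world} is a classical valuation. A \emph{partition} is a finite list of factual sentences, possibly including contradictions, exactly one of which is true at each world. A \emph{credence function} $\prob$ is a finitely additive probability on $\mathcal L$. It extends uniquely to a Borel measure on worlds, so we may speak of drawing a world from $\prob$.

A \emph{simple conditional} is a sentence $A\to B$ with $A$ and $B$ factual. Its value at a world is given by Figure~\ref{fig:df}. Factual sentences and simple conditionals are the two \emph{kinds} of \emph{basic sentence}.

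\begin{defn}[Compounds]
A \emph{compound} is a sentence $X=\varphi(K_1,\dots,K_n)$, where $\varphi$ is built by $\neg$ and $\wedge$ from $\top$, $\bot$ and $n\ge0$ placeholders, all of which occur in it, and the \emph{components} $K_i$ are basic sentences. The \emph{profile} of $(K_1,\dots,K_n)$ at a world is the list of their values there. A compound is \emph{admissible} for $\prob$ if every antecedent in it has positive probability.
\end{defn}

A sentence may have several presentations of this form. Our principles apply to all of them.

\begin{defn}[Theories]
A \emph{theory of assertability} assigns a number $\Ast_\prob(X)\in[0,1]$ to every credence function $\prob$ and every compound $X$ admissible for $\prob$. It is \emph{grounded} if it satisfies:
\begin{description}
\item[Grounding] Suppose that $K_i$ and $K_i'$ are of the same kind for each $i$, and that the profile of $\vec K$ has the same distribution under $\prob$ as the profile of $\vec K'$ has under $\prob'$. Then $\Ast_\prob(\varphi(\vec K))=\Ast_{\prob'}(\varphi(\vec K'))$.
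\end{description}
\end{defn}

From now on compounds are assumed admissible, and we drop the subscript $\prob$ when it is clear.

\subsection{Philosophical motivation}

Grounding says that the trivalent truth conditions of the components are all that a theory needs to know about them. Every account that combines truth tables with rule \eqref{eq:A} is grounded, whichever tables it uses. But Grounding asks for much less. The compound need not have a truth value of its own, and its assertability may be an arbitrary function of the distribution of profiles.

Grounding can also be split into two simpler conditions. \emph{Locality} says that $\Ast_\prob(X)$ depends only on the restriction of $\prob$ to sentences built from the atoms of $X$. \emph{Extensionality} says that $\Ast_\prob(X)$ is unchanged when a component is replaced by one of the same kind that has the same value with probability $1$.

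\begin{fact}\label{fact:local}
Grounding is equivalent to the conjunction of Locality and Extensionality.
\end{fact}

\begin{proof}
Both conditions are special cases of Grounding. Conversely, let $\vec K,\prob$ and $\vec K',\prob'$ be as in Grounding. Take distinct atoms $a_i,b_i$ occurring in neither list. Let $L_i$ be $a_i\to b_i$ if $K_i$ is a conditional, and $b_i$ otherwise. Choose a credence function $\mathsf Q$ that agrees with $\prob$ on sentences in the atoms of $\vec K$, and under which, almost surely, $a_i$ is true iff $K_i$ is not void and $b_i$ is true iff $K_i$ has value $1$. Choose $\mathsf Q'$ likewise for $\vec K'$ and $\prob'$. Locality and Extensionality give $\Ast_\prob(\varphi(\vec K))=\Ast_{\mathsf Q}(\varphi(\vec L))$ and $\Ast_{\prob'}(\varphi(\vec K'))=\Ast_{\mathsf Q'}(\varphi(\vec L))$. The two right-hand sides are equal by Locality.
\end{proof}

\subsection{The sequential theory}

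\begin{defn}[The theory $\M$, after \citealt{vf}]
Draw worlds $w_1,w_2,\dots$ independently from $\prob$. Give each basic sentence the value it has at the first $w_j$ where it is not void, and evaluate $\neg$ and $\wedge$ classically. Then $\M_\prob(X)$ is the probability that $X$ comes out true.
\end{defn}

Admissibility ensures that the required $w_j$ exists almost surely. Factual sentences are all evaluated at $w_1$, so the result does not depend on the presentation of $X$.

We fix some notation for a compound $X=\varphi(K_1,\dots,K_n)$ with $n\ge1$. Let $H$ be a factual sentence, in the atoms of $X$, saying that some component is not void. Then $\prob(H)>0$, and $X$ is admissible for $\prob(\cdot|H)$. Call $t\in\{0,\half,1\}^n$ \emph{live} if some entry differs from $\half$. Let $E_t$ be a factual sentence saying that the profile is $t$. Let $X_t$ result from $X$ by putting $\top$ for $K_i$ when $t_i=1$, and $\bot$ for $K_i$ when $t_i=0$. The components of $X_t$ are the $K_i$ with $t_i=\half$.

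\begin{fact}\label{fact:rec}
$\M_\prob(X)=\M_{\prob(\cdot|H)}(X)$, and
\begin{equation}\tag{R}\label{eq:R}
\M_\prob(X)=\sum_{t\text{ live}}\prob(E_t|H)\,\M_\prob(X_t).
\end{equation}
\end{fact}

\begin{proof}
Deleting the draws at which $H$ fails changes the value of no component, and leaves independent draws from $\prob(\cdot|H)$. The first draw at which $H$ holds has profile $t$ with probability $\prob(E_t|H)$. It settles the components that are not void in $t$. The others are settled by the later draws, which are independent of it.
\end{proof}

\citet{fggs} use recursion \eqref{eq:R} as a definition. For two conjuncts it gives the formula of \citet{mcgee89}, in which we write conjunction by juxtaposition:
\[
\M\big((A\to B)\wedge(C\to D)\big)=\frac{\prob(ABCD)+\prob(AB\neg C)\,\prob(D|C)+\prob(\neg A\,CD)\,\prob(B|A)}{\prob(A\vee C)}.
\]

\section{Retaining the Void Rule: Uniqueness}\label{S:unique}

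\subsection{Four further principles}

Besides Grounding, we consider the following principles.

\begin{description}
\item[Facts] $\Ast_\prob(E)=\prob(E)$ for every factual sentence $E$.
\item[Settlement] If a component of $X$ has value $1$ (respectively $0$) at every $E$-world, and $X'$ results from putting $\top$ (respectively $\bot$) in its place, then $\Ast(E\wedge X)=\Ast(E\wedge X')$.
\item[Void] $\Ast_\prob(X)=\Ast_{\prob(\cdot|H)}(X)$, where $X$ has at least one component and $H$ says that some component is not void.
\item[Cases] $\Ast(X)=\sum_j\Ast(E_j\wedge X)$ for every partition $E_1,\dots,E_m$.
\end{description}

Settlement expresses the first row of de Finetti's table. Someone who asserts $A\wedge B$ takes no further risk by adding $A\to B$. Void expresses the second row: possibilities in which every bet is called off are disregarded. Neither principle says what happens when some components are void and others are not, which is the situation in example (1).

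Cases is additivity, restricted to factual alternatives. It is close to the bare demand for a recursive account. Suppose that Facts holds and that $\Ast(E\wedge X)\le\prob(E)$ for all $E$ and $X$. Suppose also that for each $m$ \emph{some} fixed function computes $\Ast(X)$ from the $m$ numbers $\Ast(E_j\wedge X)$. These numbers sum to at most $1$, and every such list already arises for a factual $X$. So the function is addition, and Cases holds.

\subsection{The uniqueness theorem}

The key step is that a grounded theory cannot distinguish between the different ways in which all components may be void.

\begin{lem}\label{lem:prop}
Assume Grounding and Cases, and let $X$ have at least one component.
\begin{itemize}
\item[(a)] If $\prob(E)=0$, then $\Ast(E\wedge X)=0$.
\item[(b)] If $E$ entails $\neg H$ and $\prob(\neg H)>0$, then $\Ast(E\wedge X)=\prob(E|\neg H)\,\Ast(\neg H\wedge X)$.
\end{itemize}
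\end{lem}

\begin{proof}
(a) Comparing the partitions $(\top)$ and $(\top,\bot)$ gives $\Ast(\bot\wedge X)=0$. By Grounding we may replace $\bot$ with $E$.

(b) If $E$ and $E'$ are incompatible, comparing the partitions $(E,E',\neg(E\vee E'))$ and $(E\vee E',\neg(E\vee E'))$ gives
\[
\Ast((E\vee E')\wedge X)=\Ast(E\wedge X)+\Ast(E'\wedge X).
\]
Put $h=\prob(\neg H)$. Consider any $\prob'$ that agrees with $\prob$ on sentences in the atoms of $X$, and any $E$ that entails $\neg H$. The distribution of the profile of $(E,K_1,\dots,K_n)$ under $\prob'$ is determined by the number $s=\prob'(E)$. By Grounding, $\Ast_{\prob'}(E\wedge X)$ is therefore a function $g(s)$.

Given $s,s'\ge0$ with $s+s'\le h$, we can use new atoms to find such a $\prob'$ together with incompatible sentences $E,E'$ that entail $\neg H$ and have probabilities $s,s'$. Hence $g$ is defined on $[0,h]$ and $g(s+s')=g(s)+g(s')$. Thus $g(qh)=q\,g(h)$ for rational $q\in[0,1]$. Being nonnegative and additive, $g$ is monotone, so the same holds for real $q$.
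\end{proof}

\begin{thm}[Uniqueness]\label{thm:unique}
$\M$ is the only theory of assertability that satisfies Grounding, Facts, Settlement, Void and Cases.
\end{thm}

\begin{proof}
$\M$ is grounded, because the value of $X$ is a function of the sequence of profiles drawn. It is a classical probability extending $\prob$, which gives Facts and Cases. Settlement holds because $E$ is evaluated at $w_1$, and so is any component that is not void there. Void is part of Fact~\ref{fact:rec}.

Now let $\Ast$ satisfy the five principles. We prove by induction on $n$ that, for every $\prob$ and every compound $X$ with $n$ components:
\begin{itemize}
\item[(i)] $\Ast_\prob(X)=\M_\prob(X)$;
\item[(ii)] $\Ast_\prob(E\wedge X)=\prob(E)\,\M_\prob(X)$ whenever all components of $X$ are void at all $E$-worlds.
\end{itemize}
If $n=0$, then $X$ is a factual tautology or contradiction, and both claims follow from Facts.

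Let $n\ge1$ and let $t$ be live. The compound $X_t$ has fewer than $n$ components, and they are all void at all $E_t$-worlds. Repeated use of Settlement, followed by (ii) for $X_t$, gives
\[
\Ast_\prob(E_t\wedge X)=\Ast_\prob(E_t\wedge X_t)=\prob(E_t)\,\M_\prob(X_t).
\]
The sentences $E_t$ for live $t$ form a partition together with $\neg H$. By Cases and \eqref{eq:R},
\begin{equation}\tag{$*$}\label{eq:star}
\Ast_\prob(X)=\prob(H)\,\M_\prob(X)+\Ast_\prob(\neg H\wedge X).
\end{equation}
This holds for every credence function for which $X$ is admissible, so it holds for $\prob(\cdot|H)$. In that case the last term vanishes by Lemma~\ref{lem:prop}(a), and we get $\Ast_{\prob(\cdot|H)}(X)=\M_{\prob(\cdot|H)}(X)$. Both theories satisfy Void, so (i) follows.

Substituting (i) into \eqref{eq:star} gives $\Ast_\prob(\neg H\wedge X)=\prob(\neg H)\,\M_\prob(X)$. Claim (ii) now follows from Lemma~\ref{lem:prop}, by part (b) if $\prob(\neg H)>0$ and by part (a) otherwise.
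\end{proof}

When $X$ is a conjunction of conditionals, claim (ii) is McGee's Independence Principle. The theorem also delivers Adams' Thesis, classical logic for compounds, and full additivity.

It settles, in particular, the problem cases discussed by \citet[Part I, \S6]{ers19}. A sentence $(A\to B)\wedge(\neg A\to C)$ such as (1) must have assertability $\prob(B|A)\,\prob(C|\neg A)$. The minimum of the two factors, which they tentatively suggest, is excluded. The sentence $(A\to A)\wedge(\neg A\to\neg A)$ has assertability $1$. The Linearity principle $(A\to B)\vee(B\to A)$ has assertability $0$ when $A$ and $B$ are incompatible.

\subsection{Independence of the principles}

\begin{prop}\label{prop:indep}
For each of the five principles, some theory other than $\M$ satisfies the remaining four.
\end{prop}

\begin{proof}
\emph{Without Facts.} Give every compound the value $0$.

\emph{Without Void.} Read $\to$ as the material conditional.

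\emph{Without Cases.} Use rule \eqref{eq:A} with the Strong Kleene tables, on which $\neg$ is $1-x$ and $\wedge$ is the minimum. Let the value be $1$ when $X$ is almost surely void. Grounding and Facts are clear. Settlement holds because $E\wedge X$ and $E\wedge X'$ have the same table. If $X$ is void when all its components are, conditioning on $H$ does not affect \eqref{eq:A}. Otherwise $X$ is constant, since a classical Strong Kleene value persists when void inputs become classical. So Void holds. This theory differs from $\M$ on (1).

\emph{Without Settlement.} Identify antecedents that are almost surely equivalent. For each antecedent $A$, draw one world from $\prob(\cdot|A)$ and evaluate all conditionals $A\to B$ there. Evaluate factual sentences at one more world, drawn from $\prob$. Make all these draws independent. Grounding, Facts and Cases are clear. Void holds because conditioning on $H$ affects neither the identifications nor the distributions that are used. But $(A\wedge B)\wedge(A\to B)$ receives $\prob(A\wedge B)\,\prob(B|A)$.

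\emph{Without Grounding.}\footnote{The example adapts a familiar way of changing a distribution over rankings of four items without changing the probabilities of first choices \citep[see][]{fishburn}.} Let the draws that define $\M$ arrive at the times of a Poisson process of rate $1$. Fix four worlds $v_1,\dots,v_4$. Change nothing unless $\prob$ gives all four the same mass $m>0$. In that case only their first arrival times $x_i/m$ matter, and $(x_1,\dots,x_4)$ has density $e^{-x_1-\dots-x_4}$, independently of the arrivals of other worlds. Add to this density the term
\[
e^{-18}\,f(x_1,x_2)\,f(x_3-3,\,x_4-3).
\]
Here $f$ is $1$ on the squares $[0,1]\times[1,2]$, $[1,2]\times[2,3]$ and $[2,3]\times[0,1]$, is $-1$ on their reflections in the diagonal, and is $0$ elsewhere. The added term integrates to zero in each variable separately, and the sum is again a density.

Settlement and Cases hold as for $\M$. On the support of the added term the earliest world does not depend on $x_4$, so its distribution is unchanged and Facts holds. For Void, we check that the arrivals in $H$ are, up to a change of time scale, those prescribed for $\prob(\cdot|H)$. If $H$ holds at all four worlds, both processes are modified in the same way. If it does not, neither is modified, because the added term integrates out. Finally, let $\prob$ be uniform on the four worlds, and let $D_i$ be true at $v_i$ and false at the other three. Then $\bigwedge_{i\le3}\big((D_i\vee D_{i+1})\to D_i\big)$ receives $\frac1{24}+e^{-18}$, whereas $\M$ gives it $\frac1{24}$.
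\end{proof}

The third example shows that rule \eqref{eq:A}, with the Strong Kleene tables, lacks only Cases.

\section{Giving up the Void Rule: Sampling Theories}\label{S:rep}

Defenders of closest-world semantics need not accept Void, and some do not accept Settlement. They rely on classical probability and on a logic for the conditional. In this section we find all the grounded theories available to them.

\subsection{Frames and the representation theorem}

\begin{defn}
A theory is \emph{probabilistic} if each $\Ast_\prob$ is a finitely additive probability on admissible compounds that extends $\prob$, with simple conditionals treated as additional atoms. It is \emph{preferential} if it gives the value $1$ to all admissible instances of:
\[
\begin{array}{ll}
\text{Identity} & A\to A\\
\text{Weakening} & (A\to B)\supset(A\to C),\ \text{ where $B$ entails $C$}\\
\text{And} & ((A\to B)\wedge(A\to C))\supset(A\to(B\wedge C))\\
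\text{Or} & ((A\to C)\wedge(B\to C))\supset((A\vee B)\to C)\\
\text{Cautious Monotony} & ((A\to B)\wedge(A\to C))\supset((A\wedge B)\to C)
\end{array}
\]
\end{defn}

In a grounded probabilistic theory, equivalent antecedents are interchangeable. We thus have the laws of \citet{burgess} and of the system $\mathsf P$ of \citet{klm}. They are accepted by Adams, Stalnaker and Lewis.

An \emph{address} is a finite sequence of positive integers. A \emph{tree} is a set of addresses, called nodes, that contains the empty sequence (the \emph{root}) and that contains, with $u^\frown k$, also $u$ and each $u^\frown j$ with $j<k$. The \emph{predecessors} of a node are its proper initial segments other than the root.

\begin{defn}[Frames]
A \emph{frame} is a tree with an equivalence relation on its nodes, such that no node is equivalent to one of its predecessors or to one of its siblings. A \emph{labelling} assigns a world to each equivalence class, and hence to each node. A node other than the root is \emph{$A$-exposed} if $A$ is false at all its predecessors. In a labelled frame:
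\begin{itemize}
\item[-] a factual sentence is true iff it is true at the root;
\item[-] $A\to B$ is true iff $B$ is true at every $A$-exposed node at which $A$ is true;
\item[-] $\neg$ and $\wedge$ are classical.
\end{itemize}
\end{defn}

The root represents the actual world, and each branch is a way of searching for a world that satisfies the antecedent. The equivalence relation lets different searches meet the same world.

We identify a frame with its equivalence relation, which is a set of pairs of addresses. The defining conditions are closed in the product topology, so the frames form a compact metrizable space.

\begin{defn}[Sampling theories]
Let $\nu$ be a Borel probability measure on frames. Draw a frame from $\nu$, and label its classes by independent draws from $\prob$. The \emph{sampling theory} of $\nu$ assigns to $X$ the probability that $X$ is true.
\end{defn}

The measure $\nu$ does not depend on $\prob$. Call a frame \emph{centered} if the root has exactly one child and is equivalent to it. Call it a \emph{path} if no node has two children. For each $n\in\{1,2,\dots,\infty\}$ there is exactly one centered path with $n$ nodes besides the root. We write $\M^n$ for its theory. It tries a bet up to $n$ times, and counts the conditional as true if the bet is never settled. Thus $\M^1$ is the material conditional, and $\M^\infty=\M$. A root with infinitely many children gives the strict conditional: $A\to B$ receives $1$ if $\prob(B|A)=1$, and $0$ otherwise.

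\begin{thm}[Representation]\label{thm:rep}
A theory of assertability is grounded, probabilistic and preferential if and only if it is a sampling theory. Moreover, $\nu$ can be chosen so that:
\begin{itemize}
\item[(a)] if the theory satisfies Settlement, almost every frame is centered;
\item[(b)] if the theory always gives the value $1$ to Conditional Excluded Middle, $(A\to B)\vee(A\to\neg B)$, almost every frame is a path.
\end{itemize}
\end{thm}

\subsection{Proof of the representation theorem}

Sampling theories are clearly probabilistic. They are grounded because the truth value of a compound depends only on the frame and on the profiles at its nodes. Identity, Weakening and And hold in every labelled frame. Or holds because an $(A\vee B)$-exposed node is both $A$-exposed and $B$-exposed. For Cautious Monotony, suppose that $A\to B$ is true, and let $u$ be an $(A\wedge B)$-exposed node satisfying $A\wedge B$. Among $u$ and its predecessors, the first node satisfying $A$ also satisfies $B$, so it is $u$. Hence $u$ is $A$-exposed, and it satisfies $C$ if $A\to C$ is true.

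For the converse, fix a grounded, probabilistic and preferential theory. We first encode it by random choice functions on finite sets, and turn these into finite frames. We then prove two continuity lemmas, which allow us to pass to a limit.

\paragraph{States.} A \emph{state} on a finite set $W$ is a pair $(w,c)$, where $w\in W$ and $c$ assigns a set $c(S)\subseteq S$ to each $S\subseteq W$, subject to:
\begin{itemize}
\item[(C1)] if $S\subseteq R$, then $c(R)\cap S\subseteq c(S)$;
\item[(C2)] if $c(R)\subseteq S\subseteq R$, then $c(S)\subseteq c(R)$.
\end{itemize}
A map $\pi\colon W'\to W$ sends a state $\sigma=(w,c)$ on $W'$ to the state
\[
\pi\sigma=\big(\pi(w),\ S\mapsto\pi[c(\pi^{-1}S)]\big).
\]
A frame labelled by elements of $W$ determines a state. Its first coordinate is the label of the root, and $c(S)$ consists of the elements of $S$ that label $S$-exposed nodes. Composing the labelling with $\pi$ changes the state $\sigma$ into $\pi\sigma$.

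Let $p$ be a strictly positive distribution on $W$. Choose a partition $(E_w)_{w\in W}$ and a credence function with $\prob(E_w)=p(w)$. Identify each $S\subseteq W$ with the disjunction of the corresponding sentences. Since the theory is probabilistic, it gives a distribution over truth assignments to the sentences $E_w$ and the conditionals $S\to T$ with $S\ne\emptyset$.

Consider an assignment of positive probability. Exactly one $E_w$ is true. By Identity, Weakening and And, for each nonempty $S$ there is a set $c(S)\subseteq S$ such that $S\to T$ is true iff $c(S)\subseteq T$. Put $c(\emptyset)=\emptyset$. Cautious Monotony gives (C2). For $\emptyset\ne S\subsetneq R$, applying Or to $S$ and $R\setminus S$ gives $c(R)\subseteq c(S)\cup(R\setminus S)$, and hence (C1). We thus obtain a distribution $\mu_p$ over states on $W$.

By Grounding, $\mu_p$ depends only on $p$. Taking for $W$ the partition obtained by merging cells of a partition for $W'$, we get:
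\begin{equation}\tag{P}\label{eq:P}
\text{if $\pi\colon W'\to W$ carries $p'$ to $p$, then it carries $\mu_{p'}$ to $\mu_p$.}
\end{equation}
The distributions $\mu_p$ determine the theory. Indeed, given a compound, let $W$ be its set of profiles of positive probability. By Grounding, its components can be replaced with sentences of the forms $S$ and $S\to T$ over $W$.

\begin{lem}\label{lem:tree}
Every state on $W$ is determined by a finite frame whose classes carry distinct labels from $W$.\footnote{This is a form of the known correspondence between path-independent choice functions and convex geometries \citep{koshevoy}. Compare also the representation theorem of \citet{klm}.}
\end{lem}

\begin{proof}
Let the state be $(w,c)$. Take as nodes the words $x_1\dots x_k$ such that $x_j\in c(W\setminus\{x_1,\dots,x_{j-1}\})$ for each $j$, and number the children of each node in some fixed way. Label the empty word by $w$ and every other word by its last letter. Make nodes equivalent iff they have the same label. This is a finite frame.

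Suppose $x\in S$ labels an $S$-exposed node. Then $x\in c(R)$ for some $R\supseteq S$, so $x\in c(S)$ by (C1). Conversely, let $x\in c(S)$. Start from the empty word, and let $R$ be the set of letters not yet used. As long as $c(R)\not\subseteq S$, append a letter from $c(R)\setminus S$. When this stops, $c(R)\subseteq S\subseteq R$, so $x\in c(R)$ by (C2). Appending $x$ gives an $S$-exposed node labelled $x$.
\end{proof}

For disjoint sets $S$ and $T$, say that $S$ \emph{withstands} $T$ if $c(S\cup T)$ meets $S$. In the frame of Lemma~\ref{lem:tree}, this means that some node other than the root has its label in $S$ and has no predecessor with a label in $T$. So the relation is preserved when we enlarge $S$ and shrink $T$, provided they remain disjoint.

\begin{lem}[Continuity in the credences]\label{lem:cont1}
For fixed $W$, the map $p\mapsto\mu_p$ is continuous on strictly positive distributions.
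\end{lem}

\begin{proof}
Let $p$ and $q$ have total variation distance $\delta>0$, and let $a$ be the least of all the numbers $p(w),q(w)$. Take a distribution $r$ on $W\times W$ with marginals $p,q$ and with $r(w,w)=\min(p(w),q(w))$. Restrict $r$ to its support. The set $\Delta$ of off-diagonal points in the support has mass $\delta$. Draw $\sigma=(z,c)$ from $\mu_r$. By \eqref{eq:P}, its two projections $\pi_1\sigma$ and $\pi_2\sigma$ have distributions $\mu_p$ and $\mu_q$. Their first coordinates differ with probability $\delta$.

Fix $x\in R\subseteq W$. The state $\pi_i\sigma$ chooses $x$ from $R$ iff $\pi_i^{-1}\{x\}$ withstands $\pi_i^{-1}(R\setminus\{x\})$. Put
\[
S=\{(x,x)\},\qquad T=\{(y,y):y\in R\setminus\{x\}\},\qquad G=S\cup T\cup\Delta.
\]
For both values of $i$, the condition just stated holds if $S$ withstands $T\cup\Delta$, and it holds only if $S\cup\Delta$ withstands $T$. So the projections can disagree about choosing $x$ from $R$ only if
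\begin{equation}\tag{$\dagger$}\label{eq:dagger}
c(G)\text{ meets }\Delta\text{ and does not meet }S.
\end{equation}

Let $m=\lfloor r(S)/\delta\rfloor$. Merge $\Delta$ into one point $d_0$. Split $(x,x)$ into points $d_1,\dots,d_m$ of mass $\delta$ and at most one further point. By \eqref{eq:P}, neither operation changes the probability of \eqref{eq:dagger}. In the new space, consider the $m+1$ disjoint events
\[
c(G)\cap\{d_0,\dots,d_m\}=\{d_j\}\qquad(j=0,\dots,m).
\]
Exchanging $d_0$ and $d_j$ preserves both the distribution and $G$. By \eqref{eq:P}, these events are therefore equally probable. Since \eqref{eq:dagger} implies the one with $j=0$, it has probability at most $1/(m+1)\le\delta/a$.

Summing over $x$ and $R$, the distance between $\mu_p$ and $\mu_q$ is at most $\delta\,(1+|W|\,2^{|W|}/a)$.
\end{proof}

For a frame $F$, let $\lambda_p(F)$ be the distribution of the state obtained by labelling its classes independently according to $p$.

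\begin{lem}[Continuity in the frame]\label{lem:cont2}
For fixed strictly positive $p$, the map $F\mapsto\lambda_p(F)$ is continuous.
\end{lem}

\begin{proof}
Enumerate the addresses, and let $U_k$ consist of the first $k$. Attach an independent draw from $p$ to each address. In any frame, label each class by the draw attached to its first member. Frames that agree on $U_k\times U_k$ then have the same nodes and the same labels in $U_k$.

Fix $F$ and a nonempty $S\subseteq W$, and let $Z$ be the set of $S$-exposed nodes. We claim that, almost surely, either $Z$ is finite or every element of $W$ labels a node in $Z$.

To see this, reveal the labels one class at a time. At each step, take the first node other than the root whose label is unrevealed and whose predecessors all have revealed labels outside $S$. This node belongs to $Z$. Reveal the label of its class. The class is selected using earlier labels only, so its label is a fresh draw from $p$. Almost surely, therefore, if the process never stops then every element of $W$ labels a node in $Z$. If it stops, induction on depth shows that every node in $Z$ lies in one of the finitely many revealed classes. Then $Z$ is finite. For otherwise, being closed under predecessors, it would by K\"onig's Lemma contain an infinite branch or infinitely many siblings, and these lie in distinct classes. This proves the claim.

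In either case, $c(S)$ is determined by finitely many addresses. If $Z$ is finite, consider the root and the nodes of $Z$ whose labels lie outside $S$. Their children all belong to $Z$, so each of them has a first missing child. Take $k$ so large that $U_k$ contains $Z$ and the addresses of these missing children. Every frame that agrees with $F$ on $U_k\times U_k$ then has the same $S$-exposed nodes, with the same labels. In the other case, take $k$ so large that $U_k$ contains, for each $x\in S$, an $S$-exposed node labelled $x$ together with its predecessors. Every frame that agrees with $F$ on $U_k\times U_k$ then has $c(S)=S$.

There are finitely many sets $S$. So for any $\varepsilon>0$ there is a $k$ such that $U_k$ contains the root and, with probability at least $1-\varepsilon$, is large enough for all $S$. If $F'$ agrees with $F$ on $U_k\times U_k$, then $\lambda_p(F')$ is within $\varepsilon$ of $\lambda_p(F)$.
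\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}, concluded]
Let $u_N$ be uniform on $\{1,\dots,N\}$, and draw a state $\sigma_N$ from $\mu_{u_N}$. Let $F_N$ be the frame that Lemma~\ref{lem:tree} associates with $\sigma_N$, and let $\nu_N$ be its distribution. By compactness, a subsequence of $(\nu_N)$ converges weakly to some $\nu$.

Fix any $W$ and any strictly positive $p$ on $W$. Let $\xi_N\colon\{1,\dots,N\}\to W$ be a random map whose values are independent draws from $p$, also independent of $\sigma_N$. We compute the distribution of $\xi_N\sigma_N$ in two ways.

First, condition on $\sigma_N$. The classes of $F_N$ carry distinct labels, so composing with $\xi_N$ labels them independently according to $p$. Hence $\xi_N\sigma_N$ has distribution $\int\lambda_p\,d\nu_N$. By Lemma~\ref{lem:cont2}, this converges to $\int\lambda_p\,d\nu$ along the subsequence.

Second, condition on $\xi_N$, and let $p_N$ be the image of $u_N$ under $\xi_N$. If $\xi_N$ is onto, then $\xi_N\sigma_N$ has distribution $\mu_{p_N}$ by \eqref{eq:P}. By the law of large numbers, $p_N$ converges to $p$ in probability. In particular, $\xi_N$ is onto with probability tending to $1$. By Lemma~\ref{lem:cont1}, the distribution of $\xi_N\sigma_N$ converges to $\mu_p$.

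Thus $\mu_p=\int\lambda_p\,d\nu$ for all $W$ and $p$. The given theory and the sampling theory of $\nu$ have the same distributions over states, so they coincide.

For (a), Settlement gives $\Ast(E_w\wedge(W\to\{w\}))=\prob(E_w)$ and $\Ast(E_w\wedge(W\to\emptyset))=0$. So almost every state has $c(W)=\{w\}$, and $F_N$ is almost surely centered. For (b), Conditional Excluded Middle implies that each $c(S)$ almost surely has at most one element, so $F_N$ is almost surely a path. The centered frames and the paths both form closed sets, so these properties pass to $\nu$.
\end{proof}

\subsection{Negation and Adams' Thesis}

Call a theory \emph{standard} if it is grounded, probabilistic and preferential, and satisfies Settlement. We can now read off what the negation principles of de Finettian logics imply for such theories.

\begin{cor}\label{cor:cem}
The standard theories that validate Conditional Excluded Middle are exactly the mixtures $\sum_{1\le n\le\infty}\alpha_n\M^n$. The weights $\alpha_n$ are uniquely determined.
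\end{cor}

\begin{proof}
By Theorem~\ref{thm:rep}, such a theory is a mixture of centered paths. Conversely, Settlement and Conditional Excluded Middle hold on every centered path. The weights are determined by the power series $\Ast(A\to\bot)=\sum_{n<\infty}\alpha_n\,\prob(\neg A)^n$.
\end{proof}

The next corollary concerns Aristotle's Thesis, $\neg(\neg A\to A)$. In a standard theory, validating it amounts to always having $\Ast(A\to\bot)=0$.

\begin{cor}\label{cor:ineq}
Every standard theory that validates Aristotle's Thesis satisfies
\[
\Ast(A\to B)\le\prob(B|A).
\]
Unless the theory is $\M$, the inequality is strict whenever $0<\prob(A)<1$ and $0<\prob(B|A)<1$.
\end{cor}

\begin{proof}
Represent the theory by a measure $\nu$ on centered frames. Put $b=\prob(B|A)$, where we may assume $b<1$. Let $\kappa$ be the number of classes that contain an $A$-exposed node satisfying $A$. Condition on the frame and on the set of classes that satisfy $A$. This determines the classes counted by $\kappa$, and their labels are then independent draws from $\prob(\cdot|A)$. Hence $\Ast(A\to B)$ is the expectation of $b^\kappa$, where $b^0=1$ and $b^\infty=0$. Since $\Ast(A\to\bot)=0$, we have $\kappa\ge1$ almost surely. This gives the inequality.

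Suppose equality holds in a case with $0<\prob(A)<1$ and $0<b<1$. Then $\kappa=1$ almost surely. If a frame contains two siblings, then with positive probability both satisfy $A$ and none of their predecessors does, so that $\kappa\ge2$. If it is a finite path, then $\kappa=0$ with positive probability. So $\nu$ is concentrated on the infinite centered path.
\end{proof}

For these theories, then, a single nontrivial instance of Adams' Thesis fixes the probability of every compound under every credence function.

\begin{cor}\label{cor:tfae}
For a standard theory, each of the following is equivalent to its being $\M$: Void; Adams' Thesis; Commutation with Negation, that is, the validity of $\neg(A\to B)\equiv(A\to\neg B)$.
\end{cor}

\begin{proof}
$\M$ has all three properties. A standard theory satisfies Facts and Cases, so Void suffices by Theorem~\ref{thm:unique}. Adams' Thesis gives $\Ast(A\to\bot)=0$, so it suffices by Corollary~\ref{cor:ineq}. Commutation gives Conditional Excluded Middle and, taking $B=\top$, also $\Ast(A\to\bot)=0$. It therefore forces $\alpha_\infty=1$ in Corollary~\ref{cor:cem}.
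\end{proof}

\section{How Many Truth Values?}\label{S:values}

Three values suffice for the components of a compound. One might hope that some finite number suffices for the compound too, given better truth tables and a better rule than \eqref{eq:A}. We show that this is impossible, even if additivity is abandoned.

A \emph{$V$-valued semantics} assigns to each compound a function from worlds to a set $V$ that depends only on the atoms occurring in the compound. Any system of truth tables provides one. A theory \emph{factors through} the semantics if compounds with the same function always have the same assertability. Consider the following weak principle.

\begin{description}
\item[Conjunction] Let $X$ be a conjunction of simple conditionals. Along any sequence of credence functions, $\Ast(X)$ tends to $1$ if the assertability of every conjunct tends to $1$. It does not tend to $1$ if the assertability of some conjunct tends to $0$.
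\end{description}

Every probabilistic theory satisfies Conjunction. Under rule \eqref{eq:A}, example (1) shows that Strong Kleene conjunction violates the first clause and that quasi-conjunction violates the second.

\begin{prop}\label{prop:values}
Suppose that a theory satisfies Adams' Thesis and Conjunction, and factors through a $V$-valued semantics. Then $V$ is infinite. More precisely, for $m\ge2$ and $n=2^m$, the compounds in $m$ given atoms take at least $2^{\binom{n-1}{n/2-1}/n}$ values.
\end{prop}

\begin{proof}
Let $W$ be the set of the $n$ state descriptions in the given atoms. Fix $x\in W$ and put $k=n/2-1$. For each family $\mathcal F$ of $k$-element subsets of $W\setminus\{x\}$, let $X_{\mathcal F}$ be the conjunction of $\top\to\top$ with all the conditionals $(T\vee x)\to\neg x$ for $T\in\mathcal F$.

Suppose $S\in\mathcal F\setminus\mathcal G$. Give weight $\varepsilon$ to $x$, weight $\varepsilon^2$ to each member of $S$, and weight $1$ to each other member of $W$. Normalize, and let $\varepsilon$ tend to $0$. Then $\prob(\neg x\mid S\vee x)$ tends to $0$. Every $T\in\mathcal G$ has a member outside $S$, so $\prob(\neg x\mid T\vee x)$ tends to $1$. Hence $\Ast(X_{\mathcal G})$ tends to $1$ and $\Ast(X_{\mathcal F})$ does not.

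The $2^{\binom{n-1}{k}}$ compounds $X_{\mathcal F}$ therefore receive distinct functions on $W$. With $v$ values there are only $v^n$ such functions.
\end{proof}

Four atoms already require more than $10^{120}$ values.

\section{Comparisons and Limits}\label{S:limits}

The theory $\M$ and its recursion are not new, and earlier axiomatizations exist. \citet{mcgee89} characterizes his probabilities by means of the Independence Principle, which he supports by a betting argument. \citet{cantwell} gives another axiomatization, built on the independence of a conditional from its antecedent. \citet{gs14} and \citet{fggs} let a partly void bet pay the present price of its unsettled part, which in effect assumes claim (ii) of our proof. Theorem~\ref{thm:unique} obtains that claim from principles that do not mention independence or the payoff of partly void bets. It does so by comparing different credence functions, and it thereby explains why constructions with such different motivations agree.

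Two of our techniques have precedents. The functional equation in Lemma~\ref{lem:prop} resembles the argument that multiplication is the only uniform rule for combining two marginal distributions \citep[see][]{kf}. The random maps in the proof of Theorem~\ref{thm:rep} are those used by \citet{lc} to approximate consistent families of random vectors in their ``dual'' de Finetti theorem. In our setting, Lemmas~\ref{lem:cont1} and~\ref{lem:cont2} turn the approximation into an exact representation.

Proposition~\ref{prop:values} belongs to a line of negative results. \citet{mcgee81} shows that no finite matrix characterizes Adams' notion of validity. \citet{schulz} proves a related result for three-valued accounts of compounds, and \citet{gs23} show that each of four trivalent logics violates some basic logical or probabilistic law. Our proposition allows any finite number of values and any rule for computing assertability, and it gives a numerical bound.

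We turn to the limits of our results. First, they do not show that $\M$ matches all intuitive judgments. Consider a version of the example of \citet{lance}. Jones tossed a coin to choose between the front door and the back door. Independently, there is an even chance that a werewolf is about, which kills anyone who goes out.
\begin{quote}
(2)\quad If Jones left by the front he was killed, and if he left by the back he was killed.
\end{quote}
This seems to have probability $\frac12$, but $\M$ gives it $\frac14$. Now suppose instead that the werewolf is certainly waiting at exactly one of the doors, chosen at random. Then (2) seems to have probability $0$. The profile of the two conditionals has the same distribution in both stories, so no grounded theory respects both judgments. By Fact~\ref{fact:local}, an extensional theory that respects them must consult credences about matters that (2) does not mention. Theorem~\ref{thm:unique} adds that no departure from $\M$, however small, is compatible with all five principles.

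Second, our theorems concern compounds without nested conditionals. Nested sentences can be brought into this form. One first replaces each antecedent with the factual sentence saying that it is true (for de Finetti's conditional) or not false (for Cooper's). One then moves antecedents inward through $\neg$ and $\wedge$, and applies Import-Export. These steps preserve Strong Kleene trivalent values, and for right-nested conditionals they lead to McGee's theory. We do not claim that this extension is the only reasonable one. Other options, and the constraints that triviality results such as that of \citet{lewis76} place on them, are studied by \citet{dm}.

Third, we have left aside antecedents of probability zero. We have also used the full range of credence functions on a language with infinitely many atoms. Our proofs do not apply to a single agent with a fixed finite stock of possibilities.

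\section{Summary and Perspectives}

The trivalent approach aims to derive the assertability of conditionals from their truth conditions. We have shown that, if reasoning by factual cases is allowed, this aim can be met for Boolean compounds in exactly one way. De Finetti's two rows lead to the probabilities of van Fraassen and McGee, so that \eqref{eq:R} is the recursive account that was missing. What must be abandoned is the idea that the compound has one of three values, or one of any finite number.

If de Finetti's rows are replaced by classical probability and the preferential laws, the grounded theories are exactly the sampling theories. Independent draws of worlds, which entered the subject as a device for proving consistency, are thus present in every such theory. Given de Finetti's first row, Commutation with Negation again singles out $\M$.

Two questions remain open. One is to classify the grounded probabilistic theories for weaker logics, in particular those without the rule And. The other is to find principles that determine the probabilities of left-nested conditionals, as our five principles do for Boolean compounds.

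\end{document}
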